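\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}

\def\Real{\mathbb{R}}
\def\p{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\begin{frontmatter}

\title{An elementary classification of two-symmetric Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a locally indecomposable two-symmetric Lorentzian
manifold is locally a plane wave with a linear profile, and we determine when
two such waves are isometric. The curvature tensor and its derivative are found
by applying one lemma of linear algebra twice. No classification of holonomy
algebras or of symmetric spaces is needed.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A pseudo-Riemannian manifold with the curvature tensor $R$ is called
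two-symmetric if
$$\nabla^2R=0,\qquad \nabla R\neq0 .$$
This is the first step beyond local symmetry. It yields no Riemannian examples
\cite{Tanno}, but in Lorentzian signature it is satisfied by certain plane waves
that generalize the Cahen--Wallach spaces.

J.M.M.~Senovilla \cite{Sen08} showed, by means of super-energy tensors, that a
two-symmetric Lorentzian manifold locally carries a parallel null vector field.
Dimension four was settled in \cite{BSS10}, and the general case by
D.V.~Alekseevsky and A.S.~Galaev \cite{AG} and by O.F.~Blanco, M.~S\'anchez and
J.M.M.~Senovilla \cite{BSS13}. The proof in \cite{AG} rests on the list of
Lorentzian holonomy algebras, their spaces of curvature tensors, Walker
coordinates adapted to the holonomy, and the theory of metrics with parallel
Weyl tensor. Galaev later removed the last of these ingredients
\cite[\S11]{GalSurvey}, see also \cite{Gal3}. The proof in \cite{BSS13} starts
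from Senovilla's theorem and solves the equations in Brinkmann charts, with the
help of an Eisenhart-type splitting theorem and the Cahen--Wallach
classification.

Here we prove the classification without any of these tools. For real symmetric
$n\times n$ matrices $H$ and $F$, consider on $\Real^{n+2}$ the metric
\begin{equation}\label{model}
g_{H,F}=2dvdu+\sum_{i=1}^n(dx^i)^2+(H_{ij}u+F_{ij})x^ix^j(du)^2 .
\end{equation}

\begin{Th}\label{ThMain}
A locally indecomposable Lorentzian manifold $(M,g)$ of dimension $n+2$ is
two-symmetric if and only if near each point $g=g_{H,F}$ in suitable coordinates,
with $F$ symmetric and $H={\rm diag}(\lambda_1,\dots,\lambda_n)\neq0$,
$\lambda_1\leq\cdots\leq\lambda_n$.

Two such metrics $g_{H,F}$ and $g_{\tilde H,\tilde F}$ are isometric on some
nonempty open sets if and only if
\begin{equation}\label{equiv}
\tilde H=\mu^3a^THa,\qquad \tilde F=\mu^2a^T(cH+F)a
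\end{equation}
for some $\mu\neq0$, $c\in\Real$ and $a\in{\rm O}(n)$. An isometry preserving
$\p_v$ exists if and only if one can take $\mu=1$, that is,
\begin{equation}\label{equiv1}
\tilde H=H=a^THa,\qquad \tilde F=cH+a^TFa .
\end{equation}
\end{Th}

This is the main theorem of \cite{AG}, with one correction. There the equivalence
is stated as \eqref{equiv1} and is derived for coordinate systems with the same
$\p_v$. For arbitrary isometries the factor $\mu$ is necessary: the substitution
$u=2\tilde u$, $v=\tilde v/2$ turns $g_{H,F}$ into $g_{8H,4F}$.

Manifolds are assumed to be connected. Local indecomposability enters only once,
through the local de Rham--Wu theorem \cite{Wu}: a pseudo-Riemannian manifold
with a parallel distribution of nonzero proper nondegenerate subspaces is a
product near each point. Apart from this we use only the Bianchi and Ricci
identities and basic facts on parallel transport and Jacobi fields.

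The proof studies the subspace $N=\{Z\mid\nabla_ZR=0\}$ of a tangent space. A
quadratic identity for $\nabla R$ and the second Bianchi identity force
$N^\perp\subset N$ (Lemma~\ref{LemAlg}). Hence $N$ is a null hyperplane, and this
gives both the form of $\nabla R$ and the parallel null vector field. A trace
argument and a second use of the same lemma give the form of $R$. Finally, the
values of $R$ and $\nabla R$ at one point determine the metric near that point.

Several ingredients are known. The quadratic identity \eqref{quad} is in
\cite[Sect.~2.2]{Sen08}, and parallel symmetric 2-tensors are used in that paper
to detect decomposability. For a positive definite scalar product,
Lemma~\ref{LemAlg} is essentially one of the auxiliary algebraic results of
\cite{BSS13}, which concern spacelike components of the curvature; a related
vanishing statement is used in \cite{Gal3}. Lemma~\ref{LemCartan} is a case of
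\'E.~Cartan's classical theorem. What shortens the proof is that
Lemma~\ref{LemAlg} holds in Lorentzian signature too, so that it applies to the
whole tensor $\nabla R$ before anything is known about the holonomy.

\section{Algebraic curvature tensors}

We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$R(X,Y,Z,W)=g(R(X,Y)Z,W)$. We use the same two notations for any algebraic
curvature tensor, i.e.\ any tensor with the symmetries of $R$. The action of an
endomorphism $A$ on tensors as a derivation is denoted by a dot, and
$\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$ for 1-forms.

\subsection{Curvature tensors of wave type}

Let $(V,g)$ be a Minkowski space of dimension $n+2$. A Witt basis
$p,e_1,\dots,e_n,q$ consists of null vectors $p,q$ with $g(p,q)=1$ and of an
orthonormal basis of $E=\{p,q\}^\perp$. For a symmetric matrix $K$ set
$$\theta=g(p,\cdot),\qquad \omega^i=g(e_i,\cdot)\wedge\theta,\qquad
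R^K=K_{ij}\,\omega^i\otimes\omega^j .$$
Suppose that an algebraic curvature tensor $T$ satisfies
\begin{equation}\label{wave}
T(p,\cdot)=0,\qquad T(X,Y)=0\quad\text{for all }X,Y\in p^\perp .
\end{equation}
Then, up to symmetries, its only components are $K_{ij}=T(e_i,q,e_j,q)$, and so
$T=R^K$.

Any other Witt basis with the same line $\Real p$ satisfies
$$\tilde p=\mu^{-1}p,\qquad \tilde e_j\equiv a^i_je_i \pmod{\Real p},\qquad
\tilde q\equiv\mu q\pmod{p^\perp}$$
for some $\mu\neq0$ and $a\in{\rm O}(n)$. Since
$\omega^i(\tilde e_j,\tilde q)=\mu a^i_j$ and $\theta(\tilde q)=\mu$, the
matrices of the tensors $R^K$ and $\theta\otimes R^H$ in the new basis are,
respectively,
\begin{equation}\label{rule}
\tilde K=\mu^2a^TKa,\qquad \tilde H=\mu^3a^THa .
\end{equation}

\subsection{A consequence of the Bianchi identity}

\begin{Lem}\label{LemAlg}
Let $V$ be a Euclidean or Minkowski space. Let $\Phi_X(Y,Z)$ be a trilinear map
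on $V$ with values in a vector space, skew-symmetric in $Y,Z$ and such that
$$\Phi_X(Y,Z)+\Phi_Y(Z,X)+\Phi_Z(X,Y)=0 .$$
Put $N=\{X\in V\mid\Phi_X=0\}$. If $\Phi_X(X,W)=0$ for all $X\in V$ and
$W\in N^\perp$, then $N^\perp\subset N$. In particular, $\Phi=0$ in the Euclidean
case.
\end{Lem}

\begin{proof}
Let $W\in N^\perp$. Polarizing the assumption, we get
$\Phi_Y(W,X)=\Phi_X(Y,W)$. The cyclic identity then reads
$$\Phi_W(X,Y)=2\Phi_X(W,Y),\qquad X,Y\in V .$$
If $X\in N$, this gives $\Phi_W(X,\cdot)=0$. If $X\in N^\perp$, the formula also
holds with $X$ and $W$ interchanged. Hence $\Phi_W(X,Y)=4\Phi_W(X,Y)$, and again
$\Phi_W(X,\cdot)=0$. Thus the kernel of the skew-symmetric map $\Phi_W$ contains
$N+N^\perp=(N\cap N^\perp)^\perp$. This subspace has codimension at most one,
because $N\cap N^\perp$ is totally isotropic. A skew-symmetric bilinear map with
such a kernel is zero, so $W\in N$.
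\end{proof}

\section{The curvature of a two-symmetric Lorentzian manifold}

In this section $(M,g)$ is a two-symmetric Lorentzian manifold, $m\in M$ is an
arbitrary point and $V=T_mM$. We write $S=\nabla R$ and $S_Z=\nabla_ZR$. The
tensor $S$ is parallel, so it vanishes nowhere. The classification reduces to the
following pointwise statement.

\begin{Th}\label{ThCurv}
If $(M,g)$ is locally indecomposable, then $V$ has a Witt basis in which
$$S=\theta\otimes R^H,\qquad R=R^F$$
for some symmetric matrices $H\neq0$ and $F$.
\end{Th}

\subsection{The covariant derivative of the curvature tensor}

Since $\nabla^2R=0$ and $\nabla^2S=0$, the Ricci identity shows that at every
point
\begin{equation}\label{Ricci}
R(X,Y)\cdot R=0,\qquad R(X,Y)\cdot S=0 .
\end{equation}
Identify the tangent spaces along the geodesic $\exp_m(tZ)$ with $V$ by parallel
transport. Then $S$ is constant, and the curvature tensor at time $t$ is
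\begin{equation}\label{affine}
R+tS_Z .
\end{equation}

\begin{Lem}\label{LemS}
There is a Witt basis of $V$ in which $S=\theta\otimes R^H$, $H\neq0$.
\end{Lem}

\begin{proof}
Fix $X,Y,Z\in V$ and put $A=S_Z(X,Y)$. Substitute \eqref{affine} for $R$ in
\eqref{Ricci}. The coefficient of $t^2$ in the first equation is $A\cdot S_Z=0$,
and the coefficient of $t$ in the second is $A\cdot S=0$. Since
$(A\cdot S)_Z=A\cdot S_Z-S_{AZ}$, we obtain $S_{AZ}=0$. In other words,
\begin{equation}\label{quad}
S_Z(X,Y)Z\in N=\{U\in V\mid S_U=0\}.
\end{equation}
For $W\in N^\perp$ this gives $S_Z(Z,W,X,Y)=S_Z(X,Y,Z,W)=0$, that is,
\begin{equation}\label{SZZW}
S_Z(Z,W)=0,\qquad Z\in V,\quad W\in N^\perp .
\end{equation}
By the second Bianchi identity, Lemma~\ref{LemAlg} applies to $\Phi=S$, and so
$N^\perp\subset N$. As $N\neq V$, the subspace $N^\perp$ is a null line
$\Real p$, and $N=p^\perp$.

Complete $p$ to a Witt basis. Then $S=\theta\otimes T$ with $T=S_q\neq0$. For
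$X,Y\in p^\perp$ we have $T(X,Y)=-S_X(Y,q)-S_Y(q,X)=0$, while $T(q,p)=0$ by
\eqref{SZZW}. Thus $T$ satisfies \eqref{wave}, and $T=R^H$.
\end{proof}

\subsection{The parallel null vector field}

\begin{Lem}\label{Lemp}
The vector $p$ extends to a parallel vector field near $m$. In particular, $R$
vanishes whenever one of its arguments is $p$.
\end{Lem}

\begin{proof}
The line $\Real p=N^\perp$ is determined by $S$. By \eqref{rule}, replacing $p$
by $\mu^{-1}p$ multiplies the positive number $\tr H^2$ by $\mu^6$, and this
number does not depend on the rest of the Witt basis. Parallel transport around a
loop at $m$ preserves $g$ and $S$, hence it sends $p$ to $\pm p$. For
contractible loops the sign is $+$ by continuity. So $p$ extends to a parallel
field on a simply connected neighborhood, and $R(X,Y)p=0$.
\end{proof}

\subsection{Proof of Theorem \ref{ThCurv}}

Take the Witt basis from Lemma~\ref{LemS}. By Lemma~\ref{Lemp} and \eqref{wave},
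it remains to show that $R(Y,Z)=0$ for $Y,Z\in E$. We treat the two possible
kinds of components in turn.

\smallskip
{\it The components $R(e_i,e_j,e_k,e_l)$.} Let $B$ be the field of self-adjoint
endomorphisms of $TM$ given by
$$B_{ab}=R_{acde}R_b{}^{cde}.$$
Its derivative $\nabla_ZB$ is the sum of $(S_Z)_{acde}R_b{}^{cde}$ and the
transpose of this tensor. Both vanish at every point. Indeed, $S_Z$ is a linear
combination of the tensors $\omega^i\otimes\omega^j$, and the contraction of
$\omega^j$ with the last two arguments of $R$ is $2R(\cdot,\cdot,e_j,p)=0$.
Hence $B$ is parallel.

The decomposition $TM=\ker B^{n+2}\oplus\im B^{n+2}$ is therefore parallel, and
it is orthogonal because $B$ is self-adjoint. The first summand is thus
nondegenerate, and it contains $p$. By local indecomposability it is all of $TM$.
So $B$ is nilpotent, and
$$0=\tr B=R_{abcd}R^{abcd}=\sum_{i,j,k,l}R(e_i,e_j,e_k,e_l)^2 .$$
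The last equality holds because the basis $g$-dual to $p,e_i,q$ is $q,e_i,p$, so
every other term of the contraction has a factor with the argument $p$. Thus $R$
vanishes on $E^4$.

\smallskip
{\it The components $R(q,e_i,e_j,e_k)$.} For $X,Y,Z\in E$ put
$$\Phi_X(Y,Z)=R(q,X,Y,Z).$$
The cyclic identity for $\Phi$ is the first Bianchi identity. Fix $Y,Z\in E$ and
let $A=R(Y,Z)$, $W=Aq$. Since $A$ is skew-adjoint and $Ap=0$, we have $W\in E$.
Moreover, $g(W,X)=\Phi_X(Y,Z)$ for $X\in E$. Hence, as $Y$ and $Z$ vary, the
vectors $W$ span the orthogonal complement in $E$ of $\{X\in E\mid\Phi_X=0\}$.
By the previous step, $AE\subset\Real p$. Now the first equation in
\eqref{Ricci} gives, for $X\in E$,
$$0=(A\cdot R)(q,X,q,X)=-2R(W,X,q,X)-2R(q,AX,q,X)=2\Phi_X(X,W).$$
Lemma~\ref{LemAlg}, applied to the Euclidean space $E$, yields $\Phi=0$.

\smallskip
Thus $R$ satisfies \eqref{wave}, and $R=R^F$ for a symmetric matrix $F$. \qed

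\section{Plane waves with a linear profile}

\subsection{The curvature tensor and its derivatives}

For the metric \eqref{model} put $K=uH+F$ and consider the standard Witt frame
$$p=\p_v,\qquad e_i=\p_{x^i},\qquad q=\p_u-\tfrac12K_{ij}x^ix^j\p_v .$$
In this frame $\theta=du$ and $\omega^i=dx^i\wedge du$.

\begin{Lem}\label{LemModel}
The metric $g_{H,F}$ satisfies $R=R^{uH+F}$, $\nabla R=\theta\otimes R^H$ and
$\nabla^2R=0$.
\end{Lem}

\begin{proof}
The only Christoffel symbols that can be nonzero are
$$\Gamma^v_{iu}=\Gamma^v_{ui}=-\Gamma^i_{uu}=K_{ij}x^j,\qquad
\Gamma^v_{uu}=\tfrac12H_{ij}x^ix^j .$$
Hence $\nabla p=0$ and $\nabla e_i=K_{ij}x^j\,du\otimes p$. It follows that
$\theta$ and all $\omega^i$ are parallel, that $R(X,Y)p=0$, and that
$$R(X,Y)e_i=d(K_{ij}x^jdu)(X,Y)\,p=K_{ij}\,\omega^j(X,Y)\,p .$$
Therefore $R=K_{ij}\,\omega^i\otimes\omega^j$. To find $\nabla R$ and
$\nabla^2R$ it suffices to differentiate the coefficients $K_{ij}$.
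\end{proof}

\subsection{Recovering the metric from the curvature}

\begin{Lem}\label{LemCartan}
Let $(M,g)$ and $(M',g')$ have parallel $\nabla R$ and $\nabla R'$, respectively.
Let $L:T_mM\to T_{m'}M'$ be a linear isometry taking $R_m$ to $R'_{m'}$ and
$(\nabla R)_m$ to $(\nabla R')_{m'}$. Then $\exp_{m'}\circ L\circ\exp_m^{-1}$ is
an isometry between neighborhoods of $m$ and $m'$.
\end{Lem}

\begin{proof}
For $X,Z\in T_mM$ with $Z$ small, $(d\exp_m)_ZX=J(1)$, where $J$ is the Jacobi
field along $\exp_m(tZ)$ with $J(0)=0$ and $J'(0)=X$ \cite[Ch.~8]{ON}. By
\eqref{affine}, in a parallel frame the Jacobi equation is
$$J''+\big(R_m+t(\nabla_ZR)_m\big)(J,Z)Z=0 .$$
So $(\exp_m^*g)_Z(X,X)=g_m(J(1),J(1))$ is determined by $g_m$, $R_m$ and
$(\nabla R)_m$. The same holds for $M'$, and hence $L$ carries $\exp_m^*g$ to
$\exp_{m'}^*g'$ near the origin.
\end{proof}

\section{Proof of Theorem \ref{ThMain}}

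By Lemma~\ref{LemModel}, the metric $g_{H,F}$ is two-symmetric whenever $H\neq0$.
Conversely, let $(M,g)$ be two-symmetric and locally indecomposable, and let
$m\in M$. Take the Witt basis and the matrices $H,F$ of Theorem~\ref{ThCurv}.
After an orthogonal change of $e_1,\dots,e_n$, the matrix $H$ is diagonal with
nondecreasing entries. Let $L$ send this basis to the standard Witt basis of
$(\Real^{n+2},g_{H,F})$ at the origin. By Lemma~\ref{LemModel}, $L$ satisfies the
assumptions of Lemma~\ref{LemCartan}. The resulting isometry provides coordinates
near $m$ in which $g=g_{H,F}$.

Now suppose that an isometry from $g_{\tilde H,\tilde F}$ to $g_{H,F}$ sends a
point with $\tilde u=\tilde u_0$ to a point with $u=u_0$. Its differential takes
the standard Witt basis at the first point to a Witt basis
$\tilde p,\tilde e_i,\tilde q$ at the second. Both $\tilde p^\perp$ and $p^\perp$
equal $\{Z\mid\nabla_ZR=0\}$, so $\tilde p=\mu^{-1}p$ for some $\mu\neq0$.
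Lemma~\ref{LemModel} and \eqref{rule} give
$$\tilde H=\mu^3a^THa,\qquad \tilde u_0\tilde H+\tilde F=\mu^2a^T(u_0H+F)a .$$
This is \eqref{equiv} with $c=u_0-\mu\tilde u_0$, and $\mu=1$ if the isometry
preserves $\p_v$. Conversely, if \eqref{equiv} holds, then the substitution
$$u=\mu\tilde u+c,\qquad v=\mu^{-1}\tilde v,\qquad x=a\tilde x$$
turns $g_{H,F}$ into $g_{\tilde H,\tilde F}$, and it preserves $\p_v$ when
$\mu=1$. Finally, if $\mu=1$, then $H$ and $\tilde H$ are conjugate diagonal
matrices with nondecreasing entries. Hence they coincide, and \eqref{equiv}
becomes \eqref{equiv1}. \qed

\end{document}
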